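\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\exl}{\operatorname{ex}^{\mathrm{lin}}_3(n,C_5)}

\title{A short proof of the Ergemlidze--Gy\H{o}ri--Methuku theorem\\ on linear triple systems without pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ergemlidze, Gy\H{o}ri and Methuku proved that the maximum number of edges in a linear $3$-uniform hypergraph on $n$ vertices with no Berge cycle of length five is $n^{3/2}/(3\sqrt3)+O(n)$. We give a short, self-contained proof. The upper bound follows from one counting lemma and convexity. The proof also shows that the error term is at most $n$ in absolute value for $n\ge 972$.
\end{abstract}

\section{Introduction}

A \emph{linear triple system} is a $3$-uniform hypergraph in which any two edges share at most one vertex. A \emph{pentagon}, or Berge $C_5$, consists of distinct vertices $v_1,\dots,v_5$ and distinct edges $h_1,\dots,h_5$ with $v_i,v_{i+1}\in h_i$, indices taken modulo $5$. Let $\exl$ be the maximum number of edges in a pentagon-free linear triple system on $n$ vertices. The main theorem of Ergemlidze, Gy\H{o}ri and Methuku~\cite{EGM} is
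\[
\exl=\frac{n^{3/2}}{3\sqrt3}+O(n).
\]
We prove it in the following explicit form.

\begin{theorem}
For every positive integer $n$,
\[
(n/3)^{3/2}-n\;\le\;\exl\;\le\;\max\bigl\{(n/3)^{3/2}+n,\ 7n\bigr\}.
\]
In particular, $\bigl|\exl-(n/3)^{3/2}\bigr|\le n$ for all $n\ge972$.
\end{theorem}

\paragraph{Previous work.}
Bollob\'as and Gy\H{o}ri~\cite{BG} proved the upper bound $\sqrt2\,n^{3/2}+4.5n$ without assuming linearity. This was improved to $(0.254+o(1))n^{3/2}$ in~\cite{EGM2}. Recently Cui, Gy\H{o}ri, Zhang and Zhu~\cite{CGZZ} showed that the maximum number of triangles in a $C_5$-free graph is $(1+o(1))(n/3)^{3/2}$. Their solution of this related problem uses sparse regularity and removal arguments, and its error term is $o(n^{3/2})$.

To our knowledge, the only previous proof of the formula for $\exl$ is the original one, which gives the upper bound $(n/3)^{3/2}+69.5n+O(\sqrt n)$. It shows that at most $2n+273\Delta$ linear paths of three edges start at a given edge, where $\Delta$ is the maximum degree. To do so, it applies the Erd\H{o}s--Gallai theorem in first neighbourhoods, determines the structure of an edge-coloured graph on each second neighbourhood, and bounds and removes three families of exceptional edges. It then needs a reduction to the case where $\Delta$ is at most six times the average degree, the Blakley--Roy inequality, and estimates for two kinds of degenerate walks.

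\paragraph{What is new.}
We also count paths from a fixed edge. The new point is that, after ignoring at most four edges at each neighbour of that edge, a simple weighting bounds the number of remaining paths by $2n$, \emph{with no error term}. None of the steps just listed is then needed, and the coefficient of $n$ in the upper bound drops from $69.5$ to $1$. The only outside fact we use is Jensen's inequality, including its special case AM--GM.

The lower-bound construction is that of~\cite{EGM}, described geometrically so that it can be checked in a few lines. The two pentagons exhibited in our lemma also occur in~\cite{EGM}. The idea of balancing a vertex reached by many paths against adjacent vertices reached by few appears, in a different form, in~\cite[Section~2]{EGM2}.

\section{The counting lemma}

Let $H$ be a pentagon-free linear triple system on $n$ vertices, and let $\deg(v)$ be the number of edges containing $v$. Two distinct vertices $u,v$ are \emph{neighbours}, written $u\sim v$, if some edge contains both. This edge is unique, and we denote it by $[uv]$.

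To exhibit a pentagon, it suffices to give a closed walk $v_1\sim v_2\sim\dots\sim v_5\sim v_1$ in which \emph{consecutive} edges differ, that is, $[v_{i-1}v_i]\ne[v_iv_{i+1}]$ for all $i$ modulo $5$. Indeed, this forces $v_{i-1}\neq v_{i+1}$, so all five vertices are distinct. Non-consecutive edges then differ too, since no edge contains four vertices.

\begin{lemma}
For every edge $e$ of $H$,
\[
\sum_{a\in e}\ \sum_{x\notin e,\ x\sim a}\bigl(\deg(x)-4\bigr)\le 2n .
\]
\end{lemma}

\begin{proof}
A \emph{route} is a triple $(a,x,g)$, where $a\in e$, $g$ is an edge disjoint from $e$, and $x\in g$ is a neighbour of $a$. The route \emph{starts} at $a$ and \emph{uses} $g$. Its two \emph{ends} are the vertices of $g\setminus\{x\}$. It is \emph{good} if each of its ends has at most one neighbour in $e$. Let $p(w)$ be the number of routes, good or not, that have $w$ as an end.

\medskip\noindent
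\textbf{Step 1.} \emph{If routes $(a,x,g)$ and $(b,y,h)$ have a common end $w$, then $a=b$ or $g=h$.}

Otherwise $a,x,w,y,b$ is a closed walk with edges $[ax],\,g,\,h,\,[yb],\,e$. Consecutive edges differ, because $g\ne h$, both $g$ and $h$ are disjoint from $e$, and $x,y\notin e$. This gives a pentagon.

\medskip\noindent
\textbf{Step 2.} \emph{If $a\in e$, $x\notin e$ and $x\sim a$, then at least $\deg(x)-4$ edges $g$ give a good route $(a,x,g)$.}

By linearity, at most three edges through $x$ meet $e$. Every other edge through $x$ gives a route. Suppose that two of these edges, $g\neq h$, give routes that are not good. Then there are $u\in g\setminus\{x\}$ and $v\in h\setminus\{x\}$, each with at least two neighbours in $e$. Choose distinct $b,c\in e$ with $b\sim u$ and $c\sim v$. The routes $(b,u,g)$ and $(c,v,h)$ have the common end $x$, contrary to Step~1.

\medskip\noindent
\textbf{Step 3.} \emph{If a good route $(a,x,g)$ has ends $w,w'$ and $p(w)\ge5$, then $p(w')\le2$.}

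A route that ends at $w$ and uses $g$ has the form $(b,x,g)$ or $(b,w',g)$. Since $w'$ has at most one neighbour in $e$, there are at most $3+1$ of these. So some route $R$ ends at $w$ and does not use $g$. By Step~1, every such route starts at $a$. By Step~1 applied with $R$, so does every route that ends at $w$ and uses $g$. Thus all routes ending at $w$ start at $a$. Consequently:
\begin{itemize}
\item[(i)] $a$ is the only neighbour of $x$ in $e$;
\item[(ii)] there are at least five vertices $z\notin\{a,w\}$ for which $(a,z,[zw])$ is a route.
\end{itemize}

Suppose that a route $(b,y,h)$ with $h\ne g$ ends at $w'$. Then $b=a$ by Step~1. The set $g\cup[ay]$ has at most four vertices other than $a$ and $w$, so some $z$ from (ii) lies outside it. Now $a,y,w',w,z$ is a closed walk with edges $[ay],\,h,\,g,\,[wz],\,[za]$. Consecutive edges differ, because $h\neq g$, $z\notin g\cup[ay]$, and neither $h$ nor $[wz]$ contains $a$. This gives a pentagon.

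Hence every route ending at $w'$ has the form $(b,x,g)$ or $(b,w,g)$. There is only one of the first form, by (i). There is at most one of the second, since $(a,x,g)$ is good.

\medskip\noindent
\textbf{Step 4.} \emph{There are at most $2n$ good routes.}

Give each route the weight $1/p(w)+1/p(w')$, where $w,w'$ are its ends. Each vertex that is an end of some route contributes exactly $1$ to the total weight, so the total is at most $n$. By Step~3, a good route either has $p\le4$ at both ends or has $p\le2$ at one end. In both cases its weight is at least $1/2$.

\medskip
Steps 2 and 4 together prove the lemma.
\end{proof}

\section{Proof of the theorem}

\paragraph{Upper bound.}
Let $H$ be a pentagon-free linear triple system with $n$ vertices, $m>7n$ edges and average degree $d=3m/n>21$. The desired bound $m\le(n/3)^{3/2}+n$ is equivalent to
\[
d\le\sqrt{n/3}+3 .
\]
Deleting a vertex of degree at most $7$, together with its edges, decreases $n$, preserves $m>7n$, and increases $d$. So we may assume that all degrees are at least $8$.

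There are $6m=2nd$ ordered pairs $(a,x)$ of neighbours. For each of them, exactly $\deg(a)-1$ edges contain $a$ but not $x$. Summing the lemma over all edges therefore gives
\[
\frac1{6m}\sum_{(a,x)}\bigl(\deg(a)-1\bigr)\bigl(\deg(x)-4\bigr)\le\frac n3 .
\]
Put $\varphi(t)=t\log\bigl((t-1)(t-4)\bigr)$. This function is convex for $t\ge8$, since the second derivative of $t\log(t-c)$ is $(t-2c)/(t-c)^2$. Each vertex $v$ occurs $2\deg(v)$ times as $a$ and $2\deg(v)$ times as $x$. So the AM--GM inequality, followed by Jensen's inequality for $\varphi$, yields
\begin{align*}
\log\frac n3
&\ge\frac1{2nd}\sum_{(a,x)}\Bigl(\log\bigl(\deg(a)-1\bigr)+\log\bigl(\deg(x)-4\bigr)\Bigr)\\
&=\frac1{nd}\sum_v\varphi\bigl(\deg(v)\bigr)
\;\ge\;\frac{\varphi(d)}d\;=\;\log\bigl((d-1)(d-4)\bigr).
\end{align*}
Since $d\ge5$, we obtain $(d-3)^2\le(d-1)(d-4)\le n/3$, as required.

\paragraph{Lower bound.}
Let $s=\sqrt{n/3}$ and $q=\lfloor s\rfloor$. As vertices, take the $3q^2$ axis-parallel lines that meet the grid $\{1,\dots,q\}^3$, together with $n-3q^2$ isolated vertices. For each grid point, let the three lines through it form an edge. This triple system is linear, since two points lie on at most one common line. It has $q^3\ge s^3-3s^2=(n/3)^{3/2}-n$ edges.

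A pentagon would give a closed polygon with five distinct corners whose sides lie on five distinct axis-parallel lines. Consecutive sides lie on distinct lines that meet, so they are parallel to different axes. Since the polygon closes up, no axis is parallel to exactly one side. As there are only five sides, at most two axes occur. They must then alternate around the polygon, which is impossible because five is odd. \qed

\end{document}
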